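\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Sip}{\Sigma^{\infty}_{+}}
\newcommand{\pc}[1]{{#1}^{\wedge}_{p}}
\newcommand{\At}{\widetilde{A}_p}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
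\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{A Segal conjecture for non-compact target groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a compact Lie group $K$, Ragnarsson identified
the group of stable maps $\pc{BG}\to BK$ with the $p$-adic completion of a
Burnside module. We determine how far compactness can be dropped. If $K$ is
a Lie group, for instance a countable discrete group, with a
finite-dimensional classifying space for proper actions, then the
identification holds, in all degrees, exactly when $K$ has finite $p$-rank.
No finiteness is required of the homology of $BK$, or of the number or the
orders of the finite subgroups of $K$. For an arbitrary Lie group, finite
$p$-rank is necessary but not sufficient, and we show that the Segal
conjecture is equivalent to a $p$-profinite form of the Sullivan conjecture.
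We also prove that Ragnarsson's theorem holds uniformly over a class of
compact Lie groups if and only if their $p$-ranks are bounded.
\end{abstract}

\maketitle

\section*{Introduction}

The Segal conjecture does for stable cohomotopy what Atiyah's completion
theorem \cite{At} does for $K$-theory. It says that $\pi^0_S(BG_+)$, for a
finite group $G$, is obtained by completing the Burnside ring of $G$ at its
augmentation ideal. Carlsson's proof \cite{Ca1} rests on the reduction to
$p$-groups by May--McClure \cite{MM} and on the calculation for elementary
abelian groups by Adams--Gunawardena--Miller \cite{AGM}.

The same principle governs stable maps from $BG$ to a second classifying
space $BK$. A subgroup $H\le G$ and a homomorphism $\varphi\colon H\to K$
determine the stable map
\[
 \alpha[H,\varphi]\colon \Sip BG\xrightarrow{\ tr\ }\Sip BH
 \xrightarrow{\ B\varphi\ }\Sip BK .
\]
Up to completion these maps form a basis. This is due to Lewis--May--McClure
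\cite{LMM} for finite $K$, and to May--Snaith--Zelewski \cite{MSZ} for
compact Lie groups $K$. Ragnarsson \cite{Ra1} put the result in a
particularly simple form by working at one prime. Let $A_p(G,K)$ be the free
abelian group on the conjugacy classes $[Q,\varphi]$ in which $Q$ is a
$p$-group, and let $\At(G,K)$ be its quotient by the classes with $\varphi$
trivial. His theorem is that the induced map
\begin{equation}\label{eq:main}
 \widehat\alpha\colon \pc{\At(G,K)}\longrightarrow \{\pc{BG},BK\}
\end{equation}
is an isomorphism when $K$ is a compact Lie group. In \cite{Ra2} he extended
this to all degrees. In that form the assertion is that a map of spectra
\begin{equation}\label{eq:strong}
 \balpha\colon \bigvee_{[Q,\varphi]}\Sip BW(Q,\varphi)\longrightarrow
 F(\Sip BG,\Sip BK)
\end{equation}
is a $p$-adic equivalence. Here $[Q,\varphi]$ runs over the basis of
$A_p(G,K)$, and $W(Q,\varphi)$ is the Weyl group of the graph of $\varphi$
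in $G\times K$. Reeh--Schlank--Stapleton \cite{RSS} later expressed the
$p$-completion of stable maps in terms of fusion systems.

Infinite groups have been considered in the source: compact Lie groups by
Feshbach \cite{Fe} and Minami \cite{Mi}, and discrete groups by L\"uck
\cite{Lu2}. There is also recent progress on targets that are not of finite
type. Burklund--Subramanian \cite{BS1} and Subramanian \cite{Su} show, for a
$p$-group $G$, that $F(\Sip BG,M)$ is the $p$-completed smash product of $M$
with the dual of $BG_+$ whenever $M$ is bounded below, $p$-complete, and has
homology complete at the augmentation ideal of the Steenrod algebra. For
$M=\Sip BK$ this describes a situation in which non-trivial homomorphisms
contribute nothing. Nikolaus \cite{Ni} removes the finite type hypothesis
from the Segal conjecture for smash powers of Bergsaker--Rognes \cite{BR}.

The maps \eqref{eq:main} and \eqref{eq:strong} make sense for every Lie
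group $K$, and in this paper we ask when they are isomorphisms. Our Lie
groups may be non-compact and may have countably many components, so all
countable discrete groups are included. The \emph{$p$-rank} of $K$ is the
supremum of the ranks of its elementary abelian $p$-subgroups. The main
result is proved, under a slightly weaker hypothesis, as
Theorem~\ref{thm:rank}.

\begin{maintheorem}\label{mthm:rank}
Let $K$ be a Lie group whose classifying space for proper actions has a
finite-dimensional model. The following are equivalent.
\begin{itemize}
\item[(a)] The map \eqref{eq:strong} is a $p$-adic equivalence for every
finite group $G$.
\item[(b)] The map \eqref{eq:main} is an isomorphism for every finite
group $G$.
\item[(c)] The map \eqref{eq:main} is an isomorphism for $G$ of order $p$.
\item[(d)] The $p$-rank of $K$ is finite.
\end{itemize}
\end{maintheorem}

Compact groups are those for which the model is a point. The theorem gives
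(a) and (b), at every prime, for all closed subgroups of connected Lie
groups, all countable groups of finite virtual cohomological dimension and
all subgroups of hyperbolic groups. It also settles the question for
countable locally finite groups, and it shows that \eqref{eq:main} is an
isomorphism for $K=SL_n(\mathbb F_\ell[t])$, $n\ge2$, and all $G$ exactly
when $p\neq\ell$. The difficulty lies in the absence of finiteness. The
module $A_p(G,K)$ may have infinite rank, $K$ may have finite $p$-subgroups
of unbounded order, and the functor $F(\Sip BG,-)$ does not commute with
infinite wedges.

One would like to remove the dimension hypothesis as well. The implications
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) do hold for every Lie
group. The remaining one does not: (c) fails for a finitely generated
metabelian subgroup of $GL_2(\mathbb C)$ of $p$-rank one
(Proposition~\ref{prop:example}). There is nevertheless an exact criterion
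with no hypothesis on $K$. Call a space \emph{$p$-finite} if it has finitely
many components, each with finitely many non-trivial homotopy groups, all of
them finite $p$-groups. The maps from $BK$ to $p$-finite spaces form a
cofiltered system $\{Y_j\}$, the \emph{$p$-profinite completion} of $BK$.
The following is Theorem~\ref{thm:general}.

\begin{maintheorem}\label{mthm:general}
Let $K$ be any Lie group. The map \eqref{eq:strong} is a $p$-adic
equivalence for every finite group $G$ if and only if the natural map
\[
 \colim_j H^*(\Map(BQ,Y_j);\Fp)\longrightarrow
 \prod_{[\varphi]\in\Rep(Q,K)}H^*(BC_K(\varphi);\Fp)
\]
is an isomorphism for every finite $p$-group $Q$.
\end{maintheorem}

The condition is a $p$-profinite version of the theorem of Dwyer--Zabrodsky
\cite{DZ}. We deduce Theorem~\ref{mthm:general} from a statement about
arbitrary spaces with an action of a finite $p$-group
(Theorem~\ref{thm:criterion}): the Segal conjecture, in its pro-group form,
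holds for such a space if and only if the $p$-profinite Sullivan conjecture
does. That the Segal conjecture implies the Sullivan conjecture for finite
complexes is due to Carlsson \cite{Ca2}; see also \cite{BS2}. As a
by-product we find that $\{BG,\Sigma^2Y\}=0$ for every finite group $G$ and
every pointed space $Y$ (Corollary~\ref{cor:vanishing}).

Our method also says something new about compact, and even finite, groups
$K$. A stable map out of $BG$ is studied through its restrictions to the
skeleta $BG^{(n)}$. Theorem~\ref{thm:uniform} shows that the number of cells
one has to inspect depends on $K$ only through its $p$-rank.

\begin{maintheorem}\label{mthm:uniform}
Given a finite group $G$ and integers $r,n\ge1$, there is an $N\ge n$ such
that the following hold for every compact Lie group $K$ of $p$-rank at
most $r$.
\begin{itemize}
\item[(a)] If $x\in A_p(G,K)$ and $\alpha(x)$ is null on $BG^{(N)}_+$, then
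$x$ is divisible by $p^n$.
\item[(b)] Every element of $\{BG^{(n)}_+,BK_+\}$ that extends over
$BG^{(N)}_+$ is congruent modulo $p^n$ to the restriction of some
$\alpha(x)$ with $x\in A_p(G,K)$.
\end{itemize}
For $G$ of order $p$, no $N$ satisfies \textup{(a)} on a class of groups of
unbounded $p$-rank.
\end{maintheorem}

The proofs start from the pro-group form of the conjecture, as in
\cite{AHJM}. By Pontryagin duality and the Baire category theorem, this form
can be tested on $p$-profinite completions even for spaces that are far from
finite type. It then becomes a condition on Lannes' functor $T$
\cite{La,Mo}. The functor $T$ has been computed for groups acting with
compact isotropy, under finiteness assumptions on the orbits, by Lannes and
Henn (see \cite{He}). To dispense with such assumptions we must commute $T$
with infinite products, and for that we use Symonds' theorem \cite{Sy} that
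finite $p$-groups of bounded rank have only finitely many cohomology rings.
The theorems of \cite{MSZ} and \cite{BR} are used as input.

\smallskip
Section~\ref{sec:prelim} fixes notation and collects known results.
Section~\ref{sec:approx} compares the Segal and Sullivan conjectures.
Section~\ref{sec:rank} treats infinite families of compact groups of bounded
rank, and Section~\ref{sec:cubes} constructs the obstruction that appears
when the rank is unbounded. The main theorems are assembled in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $G$ is a finite group, $P$ is a finite
$p$-group, and $C$ is a group of order $p$. Homology and cohomology have
coefficients in $\Fp$. Lie groups are second countable. Limits and colimits
of spaces and spectra are homotopy limits and colimits, and diagrams are
homotopy coherent. We write $\{X,Y\}=[\Si X,\Si Y]$, and $M/p^m$ for the
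cofibre of $p^m$ on a spectrum $M$. A \emph{$p$-adic equivalence} is a map
that is an equivalence modulo $p$.

A $G$-map is an equivalence if it is a weak equivalence on all fixed-point
spaces. For a $G$-space $X$, the spectrum $\Sip X$ is the genuine suspension
$G$-spectrum. We use the natural tom Dieck splitting \cite[V.11]{LMS}
\begin{equation}\label{eq:tomDieck}
 (\Sip X)^G\simeq\bigvee_{(H)}\Sip (X^H)_{hW_GH},\qquad W_GH=N_G(H)/H .
\end{equation}
Models of $EG$ are chosen to have finite skeleta $EG^{(n)}$.

\subsection{Burnside modules}
Let $K$ be a Lie group. A homomorphism $\varphi\colon H\to K$ defined on a
subgroup of $G$ has a graph $\Delta(\varphi)\le G\times K$. We put
$W(H,\varphi)=N_{G\times K}(\Delta(\varphi))/\Delta(\varphi)$, and we write
$C_K(\varphi)$ for the centralizer of $\varphi(H)$. Pairs $(H,\varphi)$ are
conjugate if their graphs are. The set $\Rep(H,K)=\Hom(H,K)/K$ is countable,
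because homomorphisms from a finite group to a Lie group are locally rigid.

Let $E=E(G,K)$ be the universal $(G\times K)$-CW complex for the family of
graphs, and put $B(G,K)=E/K$. As $K$ acts freely on $E$, a point of $E$
lying over an $H$-fixed point of $E/K$ is fixed by $\Delta(\varphi)$ for a
unique $\varphi\colon H\to K$. For a $K$-CW complex $Z$ this gives the
standard decomposition
\begin{equation}\label{eq:fixed}
 (E\times_KZ)^H=\coprod_{[\varphi]\in\Rep(H,K)}
 E^{\Delta(\varphi)}\times_{C_K(\varphi)}Z^{\varphi(H)} .
\end{equation}
Here $E^{\Delta(\varphi)}$ is a contractible free $C_K(\varphi)$-CW complex.
In particular
\begin{equation}\label{eq:Weyl}
 B(G,K)^H\simeq\coprod BC_K(\varphi),\qquad
 (B(G,K)^H)_{hW_GH}\simeq\coprod BW(H,\varphi),
\end{equation}
where $\varphi$ runs over the classes under $K$ in the first union and under
$N_G(H)\times K$ in the second. As an $H$-space, $B(G,K)$ is $B(H,K)$.

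The $G$-map $EG\times BK\to B(G,K)$ is an equivalence of underlying spaces.
Hence
\begin{equation}\label{eq:Borel}
 F(EG^{(n)}_+,\Sip B(G,K))^G\simeq F(\Sip BG^{(n)},\Sip BK)
\end{equation}
for $0\le n\le\infty$. Let $E_pG$ be the universal space for the family of
$p$-subgroups of $G$. We define $\balpha$ to be the comparison map
\[
 \bigl(\Sip(E_pG\times B(G,K))\bigr)^G\longrightarrow
 \bigl(\Sip B(G,K)\bigr)^{hG}.
\]
By \eqref{eq:tomDieck}, \eqref{eq:Weyl} and \eqref{eq:Borel} it has the form
\eqref{eq:strong}. Its source is connective, with $\pi_0=A_p(G,K)$. The
basis element $[Q,\varphi]$ is the transfer from $Q$ to $G$ of a $Q$-fixed
point in the component of $\varphi$, so $\pi_0\balpha=\alpha$.

\subsection{Completion and basepoints}
The spectrum $\Si BG$ is the finite wedge of its completions at the primes
dividing $|G|$. The summand $\Si\pc{BG}$ is a $p$-power torsion spectrum,
and it is a retract of $\Si BS$ for a Sylow $p$-subgroup $S$; see
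\cite[\S1]{Ra1}. It follows that for every spectrum $M$ we have
\begin{equation}\label{eq:pcomplete}
 F(\Si\pc{BG},M)\simeq F(\Si\pc{BG},\pc M)\simeq F(\Si BG,\pc M).
\end{equation}
Thus $\{\pc{BG},BK\}$ is $\pi_0$ of a $p$-complete spectrum, and the
homomorphism induced by $\alpha$ on the free abelian group $\At(G,K)$
extends uniquely to its $p$-adic completion. This defines $\widehat\alpha$.

\begin{lemma}\label{lem:degreezero}
If \eqref{eq:strong} is a $p$-adic equivalence, then \eqref{eq:main} is an
isomorphism.
\end{lemma}

\begin{proof}
Completing and taking $\pi_0$ gives
$\pc{A_p(G,K)}\cong[\Sip BG,\pc{(\Sip BK)}]$. The homomorphisms
$1\to K\to 1$ split off the corresponding map for the trivial group. What
remains is an isomorphism $\pc{\At(G,K)}\cong[\Sip BG,\pc{(\Si BK)}]$. Since
$\pi_0\pc{(\Si BK)}=0$, we may replace $\Sip BG$ by $\Si BG$. Now apply
\eqref{eq:pcomplete}.
\end{proof}

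\subsection{Towers and duality}
A tower of abelian groups $\{B_n\}$ is \emph{pro-zero} if for each $n$ some
map $B_m\to B_n$ vanishes. A map of towers is a \emph{pro-isomorphism} if
its kernel and cokernel are pro-zero. Single groups are viewed as constant
towers. For a torsion group $B$ we put $B^\vee=\Hom(B,\mathbb Q/\Z)$.

\begin{lemma}\label{lem:towers}
\textup{(a)} A map of towers of torsion abelian groups $\{A_n\}\to\{B_n\}$
is a pro-isomorphism if and only if $\colim B_n^\vee\to\colim A_n^\vee$ is
bijective.

\textup{(b)} A tower of countable abelian groups with $\lim=\lim^1=0$ is
pro-zero.
\end{lemma}

\begin{proof}
For (a), exactness reduces us to showing that $\colim B_n^\vee=0$ forces
$\{B_n\}$ to be pro-zero. The compact group $B_n^\vee$ is the increasing
union of the closed subgroups $\ker(B_n^\vee\to B_m^\vee)$. By Baire's
theorem one of these is open, and so has finite index. A later one is then
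all of $B_n^\vee$, which means that $B_m\to B_n$ is zero.

In (b) the tower is Mittag-Leffler by \cite{Gr}. Its stable images form a
tower of surjections with limit zero, so they vanish.
\end{proof}

For a spectrum $M$ put $D^q(M)=\pi_q(M/p)^\vee$. This is a cohomology
theory. The homotopy groups of its representing spectrum $D$ are finite
$p$-groups, they vanish in positive degrees, and $\pi_0D=\Fp$.

\begin{lemma}\label{lem:D}
Let $\{M_j\}$ be a cofiltered diagram of spectra, each bounded below. If
$\colim H^*M_j=0$, then $\colim D^*M_j=0$. The converse holds if the $M_j$
have a common lower bound.
\end{lemma}

\begin{proof}
A map $M_j\to\Sigma^qD$ factors through a connective cover $J$ of
$\Sigma^qD$. The spectrum $J$ is built from finitely many shifts of $H\Fp$,
so $\colim_k[M_k,J]=0$. This proves the first claim.

For the second, take the colimit of the Atiyah--Hirzebruch spectral
sequences $H^s(M_j;\pi_{-t}D)\Rightarrow D^{s+t}M_j$. Suppose that $d$ is
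least with $\colim H^dM_j\ne0$. The $E_2$-term then vanishes for $s<d$ and
for $t<0$, so $\colim D^dM_j\cong\colim H^dM_j\neq0$.
\end{proof}

\subsection{The Segal property}
For a $P$-space $X$ and a subgroup $Q\le P$ write
\[
 \sigma^Q_*(X)=\pi^Q_*(\Sip X/p),\qquad
 \sigma^Q_*(X;n)=\pi_*^QF(EP^{(n)}_+,\Sip X/p).
\]

\begin{definition}
A $P$-space $X$ has the \emph{Segal property} if the map
$\sigma^Q_q(X)\to\{\sigma^Q_q(X;n)\}_n$ is a pro-isomorphism for all
$Q\le P$ and all $q\in\Z$.
\end{definition}

By cellular approximation the choice of $EP$ is immaterial.

\begin{lemma}\label{lem:formal}
\textup{(a)} If $X$ has the Segal property, then
$(\Sip X)^Q\to(\Sip X)^{hQ}$ is a $p$-adic equivalence for all $Q\le P$. The
converse holds if $H_*(X^Q)$ is countable for all $Q\le P$.

\textup{(b)} The class of $P$-spaces with the Segal property is closed under
homotopy pushouts.

\textup{(c)} If a $P$-map $X\to X'$ is a homology isomorphism on all
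fixed-point spaces, then $X$ has the Segal property if and only if $X'$ has.
\end{lemma}

\begin{proof}
Let $N_n(X)$ be the fibre of $\Sip X/p\to F(EP^{(n)}_+,\Sip X/p)$. The Segal
property says that the towers $\{\pi_q^QN_n(X)\}$ are pro-zero, and the
comparison map in (a) is a $p$-adic equivalence precisely when
$\lim_nN_n(X)^Q\simeq 0$. Under the countability hypothesis the groups
$\pi_q^QN_n(X)$ are countable, by \eqref{eq:tomDieck}. So (a) follows from
the Milnor sequence and Lemma~\ref{lem:towers}(b). Part (b) follows from the
Mayer--Vietoris sequence. In (c) the map $\Sip X/p\to\Sip X'/p$ is an
equivalence.
\end{proof}

We need two known cases of the Segal conjecture.

\begin{theorem}[\cite{MSZ,BR}]\label{thm:known}
The map $(\Sip X)^P\to(\Sip X)^{hP}$ is a $p$-adic equivalence if
\begin{itemize}
\item[(a)] $X=B(P,L)$ for a compact Lie group $L$, or
\item[(b)] $X=\Map(P,Y)$, with $P$ permuting the factors, for a space $Y$
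whose homology is finite in each degree.
\end{itemize}
\end{theorem}

Part (a) is the theorem of \cite{MSZ}, together with the comparison of
completions for $p$-groups in \cite{MM}; see also \cite{Ra2}. Part (b) is
\cite[Theorem~1.1]{BR}, applied to the spectrum $\Sip Y$. By
Lemma~\ref{lem:formal}(a), the spaces $B(P,L)$ have the Segal property.

\subsection{Lannes' functor}\label{sub:T}
Let $T$ be the left adjoint of $H^*BC\otimes-$ on unstable modules over the
Steenrod algebra \cite{La}. It preserves colimits, and it takes unstable
algebras to unstable algebras. For a $p$-finite space $Y$, evaluation
induces an isomorphism \cite{La,Mo}
\begin{equation}\label{eq:Lannes}
 TH^*Y\cong H^*\Map(BC,Y).
\end{equation}

Let $Z$ be a $C$-space and write $H^*_CZ=H^*(Z_{hC})$. The component of the
identity in $\Map(BC,BC)$ defines an idempotent of $TH^*BC$, which cuts out
a natural direct factor $T_1H^*_CZ$ of $TH_C^*Z$. The multiplication of $BC$
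gives a map
\[
 BC\times(BC\times Z^C)\longrightarrow BC\times Z^C\longrightarrow Z_{hC},
\]
and by adjunction a natural homomorphism
\[
 \lambda_Z\colon T_1H_C^*Z\longrightarrow H^*(BC\times Z^C).
\]
This is a form of the comparison map for Lannes' functor $\mathrm{Fix}$.

\begin{lemma}\label{lem:lambda}
If the space $Z$ is $p$-finite and $Z^C\to Z^{hC}$ is an equivalence, then
$\lambda_Z$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:Lannes}, the source is the cohomology of the part of
$\Map(BC,Z_{hC})$ that lies over $\Map(BC,BC)_{\mathrm{id}}\simeq BC$. The
map from $BC\times Z^C$ to this part is a map over $BC$, and on fibres it is
$Z^C\to Z^{hC}$.
\end{proof}

\section{Finite approximations}\label{sec:approx}

In this section we characterize the $P$-spaces that have the Segal property.
We first establish the property for a class of very small spaces, and then
approximate an arbitrary space by members of that class.

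\begin{definition}
A \emph{$p$-finite $P$-space} is a $P$-space $Y$ whose underlying space is
$p$-finite and for which $Y^Q\to Y^{hQ}$ is an equivalence for all $Q\le P$.
An \emph{approximation} of a $P$-space $X$ is a cofiltered diagram $\{X_j\}$
of $p$-finite $P$-spaces under $X$ such that $\colim H^*X_j\to H^*X$ is an
isomorphism.
\end{definition}

The $p$-finite spaces are closed under finite limits, and under homotopy
orbits and homotopy fixed points for finite $p$-groups. In particular all
fixed-point spaces of a $p$-finite $P$-space are $p$-finite.

Every $P$-space $X$ has an approximation. Indeed, since $p$-finite
$P$-spaces are closed under finite limits, the diagram of all maps
$X\to X_j$ to such spaces is cofiltered, and $\colim[X_j,Y]^P=[X,Y]^P$ for
each $p$-finite $P$-space $Y$. Taking $Y=\Map(P,K(\Fp,q))$ gives the
condition on $H^q$.

We will use the following observation twice. Suppose that a finite group $W$
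acts on a cofiltered diagram $Z\to\{Z_j\}$ and that
$\colim H^*Z_j\cong H^*Z$. Then
\begin{equation}\label{eq:orbits}
 \colim H^*((Z_j)_{hW})\cong H^*(Z_{hW}).
\end{equation}
This follows from the Serre spectral sequence, as $H^*(W;-)$ commutes with
filtered colimits.

\begin{lemma}\label{lem:Tot}
Let $Y^\bullet$ be a cosimplicial $p$-finite space whose terms have no
homotopy above a fixed degree. Then
$(\Sip\Tot Y^\bullet)/p\to\Tot(\Sip Y^\bullet/p)$ is an equivalence.
\end{lemma}

\begin{proof}
A finite $p$-group acts nilpotently on every $\Fp$-module. So the
Eilenberg--Moore theorem \cite{Dw} applies to all pullbacks of $p$-finite
spaces, and the mod $p$ cochain functor $\mathcal C^*$ takes finite limits
of $p$-finite spaces to colimits of $E_\infty$-algebras over $\Fp$. Each
$\Tot_n$ is a finite limit, and the bound on homotopy gives
$\Tot Y^\bullet\simeq\Tot_nY^\bullet$ for large $n$. Therefore
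$\mathcal C^*(\Tot Y^\bullet)$ is the geometric realization of the
simplicial $E_\infty$-algebra $\mathcal C^*(Y^\bullet)$.

Realizations of $E_\infty$-algebras are computed on underlying modules, and
there the $n$-skeleton is $\mathcal C^*(\Tot_n\Sip Y^\bullet)$. It follows
that the cofibres $M_n$ of $\Sip\Tot Y^\bullet\to\Tot_n\Sip Y^\bullet$
satisfy $\colim H^*M_n=0$. Each $M_n$ is bounded below. By
Lemmas~\ref{lem:D} and~\ref{lem:towers}(a) the towers $\{\pi_q(M_n/p)\}$ are
pro-zero, and so $\lim M_n/p\simeq0$.
\end{proof}

\begin{lemma}\label{lem:pfinite}
Every $p$-finite $P$-space $Y$ has the Segal property.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formal}(a), and since the hypothesis passes to subgroups,
it is enough to show that $(\Sip Y/p)^P\to(\Sip Y/p)^{hP}$ is an
equivalence. Let $E_\bullet=P^{\bullet+1}$ be the simplicial model of $EP$
and consider the coaugmented cosimplicial $P$-space
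$Y\to Y^\bullet=\Map(E_\bullet,Y)$. For $Q\le P$ we have
\[
 \Tot\,(Y^\bullet)^Q\simeq Y^{hQ}\simeq Y^Q .
\]
Comparing fibres over $BW_PQ$ shows that this remains true after taking
homotopy orbits for $W_PQ$ termwise. Each $(Y^k)^Q$ is a finite power of
$Y$, so Lemma~\ref{lem:Tot} applies to $((Y^\bullet)^Q)_{hW_PQ}$. With
\eqref{eq:tomDieck} it gives
\[
 (\Sip Y/p)^P\simeq\Tot\,(\Sip Y^\bullet/p)^P .
\]
The same lemma applies to the underlying cosimplicial space. As homotopy
fixed points commute with limits, we also get
\[
 (\Sip Y/p)^{hP}\simeq\Tot\,(\Sip Y^\bullet/p)^{hP}.
\]
Since $E_k$ is a finite free $P$-set, $Y^k$ is isomorphic to a $P$-space of
the kind in Theorem~\ref{thm:known}(b). So the comparison map is an
equivalence in each cosimplicial degree.
\end{proof}

We can now compute the dual of the tower $\{\sigma^Q_q(X;n)\}$, with no
assumption on $X$.

\begin{proposition}\label{prop:duality}
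Let $\{X_j\}$ be an approximation of a $P$-space $X$, and let $Q\le P$. In
the commutative square
\[
\begin{CD}
 \colim_{j,n}\sigma^Q_q(X_j;n)^\vee @>>> \colim_j\sigma^Q_q(X_j)^\vee\\
 @VVV @VVV\\
 \colim_n\sigma^Q_q(X;n)^\vee @>>> \sigma^Q_q(X)^\vee
\end{CD}
\]
the top and left maps are isomorphisms.
\end{proposition}

\begin{proof}
The top map is an isomorphism for each fixed $j$, by
Lemma~\ref{lem:pfinite}. For the left map, fix $n$. The finitely many free
$Q$-cells of $EP^{(n)}$ give $F(EP^{(n)}_+,\Sip X)^Q$ a finite filtration,
natural in $X$, whose layers are shifts of the underlying spectrum $\Sip X$.
By Lemma~\ref{lem:D}, applied to the cofibres of $\Sip X\to\Sip X_j$, we
have $\colim D^*(\Sip X_j)\cong D^*(\Sip X)$. The five lemma completes the
proof.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be any $P$-space and let $\{X_j\}$ be an approximation of $X$. The
following are equivalent.
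\begin{itemize}
\item[(a)] $X$ has the Segal property.
\item[(b)] For all $Q\le P$, the map $\colim H^*(X_j^{hQ})\to H^*(X^Q)$ is
an isomorphism.
\item[(c)] For all $Q\lhd R\le P$ with $|R/Q|=p$, the map $\lambda_Z$ is an
isomorphism for the $R/Q$-space $Z=X^Q$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:towers}(a), condition (a) says that the bottom map in
Proposition~\ref{prop:duality} is bijective for all $Q$ and $q$. This holds
if and only if the right-hand map is bijective. By \eqref{eq:tomDieck} and
Lemma~\ref{lem:D}, that in turn is equivalent to the bijectivity of
\[
 \colim_jH^*\bigl((X_j^H)_{hW_QH}\bigr)\longrightarrow
 H^*\bigl((X^H)_{hW_QH}\bigr)
\]
for all $H\le Q\le P$. The cases $H=Q$ are condition (b), and they imply the
other cases by \eqref{eq:orbits}. So (a) and (b) are equivalent.

Now let $Q\lhd R$ with quotient $C$, and assume that the map in (b) is an
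isomorphism for $Q$. By \eqref{eq:orbits} we have
$H_C^*(X^Q)\cong\colim H_C^*(X_j^Q)$. Since $T_1$ commutes with filtered
colimits, Lemma~\ref{lem:lambda} for the $C$-spaces $X_j^Q$ identifies
$\lambda_{X^Q}$ with
\[
 H^*BC\otimes\colim_jH^*(X_j^R)\longrightarrow H^*BC\otimes H^*(X^R).
\]
Thus, given (b) for $Q$, condition (c) for the pair $Q\lhd R$ is equivalent
to (b) for $R$. This shows that (b) implies (c). The converse follows by
induction on the order of the subgroup, because (b) holds for the trivial
subgroup by definition.
\end{proof}

Proposition~\ref{prop:duality} has content even when these conditions fail.

\begin{corollary}\label{cor:vanishing}
For every finite group $G$, every pointed space $Y$ and every $k\ge2$, we
have $\{BG,\Sigma^kY\}=0$.
\end{corollary}

\begin{proof}
We may assume that $G=P$ is a $p$-group. Give $Y$ the trivial action and
choose an approximation $\{Y_j\}$. For $q<0$ we have $\sigma_q^P(Y_j)=0$, so
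$\{\sigma^P_q(Y;n)\}$ is pro-zero by Proposition~\ref{prop:duality} and
Lemma~\ref{lem:towers}(a). The Milnor sequence shows that $(\Sip Y/p)^{hP}$
has no homotopy in degrees $\le-2$. The same is then true of its retract
$F(\Si BP,\Si Y)/p$, and hence of the $p$-complete spectrum
$F(\Si BP,\Si Y)$.
\end{proof}

\begin{remark}
The corollary is false for $k=1$. The telescope of the skeleta gives a map
$BC\to\Sigma\bigvee_nBC^{(n)}$. If it were stably null, then $\Si BC$ would
be a retract of a wedge of finite spectra. Then $\widetilde H^*BC$ would
have a non-zero finite submodule over the Steenrod algebra, and it has none.
\end{remark}

\section{Bounded rank}\label{sec:rank}

The Segal property does not pass to infinite disjoint unions in general. In
this section we show that it does for the spaces $B(P,L)$, provided that the
compact groups $L$ have bounded $p$-rank. The algebraic input is the
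following.

\begin{theorem}[Symonds {\cite[Theorem~1.1]{Sy}}]\label{thm:Symonds}
Fix $p$ and $d$. As $S$ runs over the finite $p$-groups all of whose
subgroups can be generated by $d$ elements, the graded rings $H^*BS$ fall
into finitely many isomorphism classes.
\end{theorem}

It is classical that a bound on the $p$-rank gives such a $d$. Indeed, let
$H$ be a finite $p$-group of $p$-rank at most $r$, and let $A$ be a maximal
abelian normal subgroup. Then $A$ is generated by $r$ elements and is its
own centralizer. So $H/A$ is a $p$-group of automorphisms of $A$, and its
number of generators is bounded in terms of $r$ by a lemma of P.~Hall
\cite[Lemma~5]{Ro}.

\begin{proposition}\label{prop:universal}
For each $r$ there is an unstable module $M$, with $M$ and $TM$ finite in
each degree, such that $H^*BL$ is a direct summand of $M$ for every compact
Lie group $L$ of $p$-rank at most $r$.
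\end{proposition}

\begin{proof}
By the above, the finite $p$-groups of $p$-rank at most $r$ have finitely
many cohomology rings, and each of these is finitely generated. By
instability and the Cartan formula, an action of the Steenrod algebra on
such a ring is determined by the values of finitely many operations on the
generators. These values lie in finite groups. So only finitely many
unstable algebras $M_1,\dots,M_s$ occur. Put $M=M_1\oplus\dots\oplus M_s$.
The module $TM$ is finite in each degree by \eqref{eq:Lannes}.

Given $L$, let $S$ be the preimage, in the normalizer of a maximal torus, of
a Sylow $p$-subgroup of the Weyl group. The Euler characteristic of $L/S$ is
prime to $p$, so the transfer \cite{BG} makes $H^*BL$ a summand of $H^*BS$
as an unstable module. There is an increasing sequence of finite
$p$-subgroups $S_k\le S$ with $H^*BS=\lim_kH^*BS_k$; see \cite{Fe} or
\cite[\S6]{DW}. After passing to a subsequence we may identify all the
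unstable algebras $H^*BS_k$ with a single $M_i$. For $k<l$, restriction from
$S_l$ to $S_k$ is then one of the finitely many endomorphisms of the
finitely generated graded algebra $M_i$. By Ramsey's theorem we may pass to
a further subsequence on which all these restrictions equal one endomorphism
$e$. Then $e^2=e$, and $H^*BS\cong eM_i$ is a summand of $M$.
\end{proof}

\begin{corollary}\label{cor:products}
For any family $(L_i)_{i\in I}$ of compact Lie groups of bounded $p$-rank,
the natural map $T\prod_iH^*BL_i\to\prod_iTH^*BL_i$ is an isomorphism.
\end{corollary}

\begin{proof}
The map is a retract of $T(M^I)\to(TM)^I$. As $M$ and $TM$ are finite in
each degree, we have $M^I=M\otimes\Fp^I$ and $(TM)^I=TM\otimes\Fp^I$. Choose
a basis of the vector space $\Fp^I$ and use that $T$ preserves direct sums.
\end{proof}

\begin{proposition}\label{prop:family}
For any family $(L_i)_{i\in I}$ of compact Lie groups of bounded $p$-rank,
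the $P$-space $\coprod_iB(P,L_i)$ has the Segal property.
\end{proposition}

\begin{proof}
We verify condition (c) of Theorem~\ref{thm:criterion}. Let $Q\lhd R\le P$
with quotient $C$, and put $Z_i=B(P,L_i)^Q$ and $Z=\coprod_iZ_i$. Each
$B(P,L_i)$ has the Segal property, so each $\lambda_{Z_i}$ is an
isomorphism.

By \eqref{eq:Weyl} for the group $R$, every component of $(Z_i)_{hC}$ is the
classifying space of a group
$N_{R\times L_i}(\Delta(\varphi))/\Delta(\varphi)$ with
$\varphi\colon Q\to L_i$. This is a compact Lie group containing
$C_{L_i}(\varphi)$ as a normal subgroup of index $1$ or $p$, so its $p$-rank
exceeds that of $L_i$ by at most one. Apply Corollary~\ref{cor:products} to
the components of $Z_{hC}$, and to those of each $(Z_i)_{hC}$. It shows that
$TH^*_CZ\to\prod_iTH^*_CZ_i$ is an isomorphism. This is a map of
$TH^*BC$-algebras, so it restricts to an isomorphism on the factors $T_1$.
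Hence $\lambda_Z=\prod_i\lambda_{Z_i}$ is an isomorphism.
\end{proof}

\section{Cubes of homomorphisms}\label{sec:cubes}

We turn to the negative results. They come from elements of the Burnside
module that are not divisible by $p$, but whose stable maps vanish on a
large skeleton.

\begin{lemma}\label{lem:cube}
Let $A$ be a $\Z C$-module and let $z_1,\dots,z_n\colon C\to A$ be
$1$-cocycles. For $U\subseteq\{1,\dots,n\}$ define
$s_U\colon C\to A\rtimes C$ by $s_U(c)=(\sum_{i\in U}z_i(c),c)$. Then the
stable map
\[
 \sum_U(-1)^{|U|}\,\Sip Bs_U\colon\Sip BC\longrightarrow\Sip B(A\rtimes C)
\]
is null on $BC^{(n-1)}_+$.
\end{lemma}

\begin{proof}
The space $BA$ is a topological abelian group with an action of $C$, so
$\Sip BA$ is a ring spectrum with an action of $C$. It defines a
multiplicative cohomology theory $h^*(W)=\pi_{-*}F(W_+,\Sip BA)^{hC}$ on
$C$-spaces. For a free $C$-complex $W$, passing to homotopy orbits gives a
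natural additive map
\[
 h^0(W)\longrightarrow\{(W/C)_+,B(A\rtimes C)_+\}.
\]
The group of equivariant homotopy classes $EC\to BA$ is $H^1(C;A)$. So each
$z_i$ defines an element $u_i\in h^0(EC)$, and the product
$\prod_{i\in U}u_i$ is sent to $\Sip Bs_U$. The map in the statement is
therefore the image of $\prod_{i=1}^n(1-u_i)$. Since $BA$ is connected, each
factor vanishes on $EC^{(0)}$. The skeletal filtration is multiplicative, so
the product vanishes on $EC^{(n-1)}$.
\end{proof}

Such elements show at once that $\widehat\alpha$ cannot be a homeomorphism
for the skeletal topology. To rule out an isomorphism of abstract groups we
have to allow for phantom maps, and this is done in the next lemma.

\begin{lemma}\label{lem:Polish}
Let $K$ be a Lie group. Suppose that for each $k\ge0$ there is an element
$x_k\in\At(C,K)$, not divisible by $p$, such that $\widehat\alpha(x_k)$ is
null on $BC^{(k)}$. Then \eqref{eq:main} is not an isomorphism for $G=C$.
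\end{lemma}

\begin{proof}
Put $F_n=F(\Si BC^{(n)},\Si BK)$ and $F=\lim F_n$. The $F_n$ have countable
homotopy groups. Let $\Sph(k)$ be the tower that is constant at $\Sph$ in
levels $n>k$ and zero in levels $n\le k$. The element $\widehat\alpha(x_k)$,
together with a null-homotopy of its image in $F_k$, defines a map of towers
$\Sph(k)\to\{F_n\}$. The sum of these is a map $\{\Pi_n\}\to\{F_n\}$ with
$\Pi_n=\bigvee_{k<n}\Sph$. In the limit we obtain
\[
 h\colon\Z^{\mathbb N}=\pi_0\lim\Pi_n\longrightarrow\pi_0F
 \longrightarrow\pi_0(F/p),
\]
which takes the $k$th unit vector $e_k$ to the image of
$\widehat\alpha(x_k)$.

Suppose that $\widehat\alpha$ is an isomorphism. Then the image of $\pi_0F$
in $\pi_0(F/p)$ is isomorphic to $\At(C,K)/p$. So $h$ has countable image,
and $h(e_k)\ne0$ for all $k$.

Let $\Phi_n$ be the fibre of $\Pi_n\to F_n/p$. The kernel of $h$ is the
image of $\pi_0\lim\Phi_n$. By the Milnor sequence this equals the image of
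\[
 \lim_n\pi_0\Phi_n\longrightarrow\lim_n\pi_0\Pi_n=\Z^{\mathbb N},
\]
which is a continuous homomorphism of Polish groups. Thus $\ker h$ is
analytic, and so has the Baire property. It has countable index, so it is
not meagre. By Pettis' theorem it is open (see \cite[9.9 and 21.6]{Ke}).
Hence it contains $e_k$ for large $k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $K$ be any Lie group.
\begin{itemize}
\item[(a)] If the $p$-rank of $K$ is at least $n\geq1$, there is an
$x\in A_p(C,K)$ such that $\alpha(x)$ is null on $BC^{(n-1)}_+$ and the
image of $x$ in $\At(C,K)$ is not divisible by $p$.
\item[(b)] If \eqref{eq:main} is an isomorphism for $G=C$, then $K$ has
finite $p$-rank.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A\cong C^n$ be a subgroup of $K$, with trivial action of $C$, and let
the $z_i$ be the inclusions of the factors. Let $\varphi_U$ be the composite
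of $s_U$ with $A\times C\to A\to K$, and put
$x=\sum_U(-1)^{|U|}[C,\varphi_U]$. By Lemma~\ref{lem:cube}, $\alpha(x)$ is
null on $BC^{(n-1)}_+$. Only $\varphi_\emptyset$ is trivial, so the
coefficients of the image of $x$ in $\At(C,K)$ add up to $-1$. This proves
(a), and (b) follows by Lemma~\ref{lem:Polish}.
\end{proof}

With a non-trivial action on $A$, the same obstruction occurs in groups of
finite rank.

\begin{proposition}\label{prop:example}
Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity, let
$t\in\mathbb C$ be transcendental, and let $K$ be the group generated by
\[
 \begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}t&0\\0&1\end{pmatrix},
\]
with the discrete topology. Then $K$ is metabelian of $p$-rank one, and
\eqref{eq:main} is not an isomorphism for $G=C$.
\end{proposition}

\begin{proof}
Put $A=\Z[\zeta,t^{\pm1}]$ and $C=\langle\zeta\rangle$, so that
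$K=A\rtimes(C\times\langle t\rangle)$. Finite subgroups of $K$ embed in $C$,
which gives the first claim.

For $a\in A$ let $\varphi_a\colon C\to A\rtimes C\le K$ send $\zeta$ to
$(a,\zeta)$. This is a homomorphism, as $1+\zeta+\dots+\zeta^{p-1}=0$.
Conjugation by $(b,u)\in K$ takes $\varphi_a$ to $\varphi_{ua+(1-\zeta)b}$.
So $\varphi_a$ is conjugate to $\varphi_0$ only if $a$ vanishes in
$A/(1-\zeta)A=\Fp[t^{\pm1}]$. For $U\subseteq\{1,\dots,k+1\}$ put
$a(U)=\sum_{i\in U}t^i$, and let $x_k=\sum_U(-1)^{|U|}[C,\varphi_{a(U)}]$.
The coefficient of $x_k$ at the basis element $[C,\varphi_0]$ of $\At(C,K)$
is $1$. Now apply Lemmas~\ref{lem:cube} and~\ref{lem:Polish}.
\end{proof}

\section{Segal conjectures for Lie groups}\label{sec:main}

We are ready to prove the theorems of the introduction. The first step is to
pass from $p$-groups to arbitrary finite groups.

\begin{proposition}\label{prop:Sylow}
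Let $X$ be a $G$-space whose restriction to a Sylow $p$-subgroup $S$ has the
Segal property. Then, for all $q\in\Z$ and $m\ge1$, the map
\[
 \pi_q^G\bigl(\Sip(E_pG\times X)/p^m\bigr)\longrightarrow
 \bigl\{\pi_q^GF(EG^{(n)}_+,\Sip X/p^m)\bigr\}_n
\]
is a pro-isomorphism. In particular, if $B(S,K)$ has the Segal property,
then \eqref{eq:strong} is a $p$-adic equivalence.
\end{proposition}

\begin{proof}
By the five lemma we may take $m=1$. Let $N_n$ be the fibre of
\[
 \Sip(E_pG\times X)/p\longrightarrow F(EG^{(n)}_+,\Sip X/p).
\]
The target is built from finitely many spectra induced from the trivial
group. So the geometric fixed points $\Phi^HN_n$ vanish unless $H$ is a
$p$-group. If $H$ is a $p$-group, the element $[G/S]$ of the Burnside ring
acts on $\Phi^HN_n$ as multiplication by $|(G/S)^H|$. This number is prime
to $p$, and $\Phi^HN_n$ is the reduction of a spectrum modulo $p$. Hence
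$[G/S]$ acts on $N_n$ as an equivalence.

The action of $[G/S]$ on $\pi_q^GN_n$ is restriction to $S$ followed by
transfer, so $\pi^G_qN_n\to\pi_q^SN_n$ is injective. Since $E_pG$ is
$S$-contractible, the tower $\{\pi_q^SN_n\}$ is pro-zero by hypothesis.
Therefore so is $\{\pi_q^GN_n\}$. The last assertion follows by taking
$X=B(G,K)$ and passing to the limit.
\end{proof}

\begin{definition}
A Lie group $K$ has \emph{finite proper dimension at $p$} if there is a
finite-dimensional $K$-CW complex $Z$ with compact isotropy groups such that
$Z^H$ has the mod $p$ homology of a point for every finite $p$-subgroup
$H\le K$, including $H=1$.
\end{definition}

A finite-dimensional classifying space for proper actions is such a complex
for every $p$. There is no restriction on the number of orbits of cells.

\begin{theorem}\label{thm:rank}
For every Lie group $K$, the conditions of Theorem~\ref{mthm:rank} satisfy
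\textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(d)}.
If $K$ has finite proper dimension at $p$, they are all equivalent.
\end{theorem}

\begin{proof}
The first implication is Lemma~\ref{lem:degreezero}, the second is trivial,
and the third is Proposition~\ref{prop:necessary}(b).

Assume that $K$ has finite $p$-rank, and let $Z$ be a complex as in the
definition. By Proposition~\ref{prop:Sylow} it suffices to show that
$B(P,K)$ has the Segal property for every finite $p$-group $P$. Put
$E=E(P,K)$ and $X=E\times_KZ$. By \eqref{eq:fixed}, the map
$X^Q\to B(P,K)^Q$ is, over each component, a fibre bundle with fibre some
$Z^{\varphi(Q)}$. So it is a homology isomorphism for all $Q\le P$, and by
Lemma~\ref{lem:formal}(c) we may replace $B(P,K)$ by $X$.

We show by induction that $X_k=E\times_KZ^{(k)}$ has the Segal property,
starting from $X_{-1}=\emptyset$. Let the $k$-cells of $Z$ be
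$K/L_i\times D^k$ for $i\in I$, and put $Y=\coprod_iE/L_i$. Then $X_k$ is
the homotopy pushout of
\[
 X_{k-1}\longleftarrow Y\times S^{k-1}\longrightarrow Y\times D^k .
\]
The orbits of $E$ are smooth $(P\times L_i)$-manifolds, so $E$ has the
homotopy type of a $(P\times L_i)$-CW complex \cite{Il}. Its fixed-point
spaces are those that characterize $E(P,L_i)$. Hence
$E/L_i\simeq B(P,L_i)$. The groups $L_i$ are compact, and their $p$-ranks
are bounded by that of $K$. So $Y$ has the Segal property by
Proposition~\ref{prop:family}. By Lemma~\ref{lem:formal}(b) the same holds
for $Y\times S^{k-1}$, and then for $X_k$. As $Z$ is finite-dimensional,
$X=X_k$ for some $k$.
\end{proof}

Since $\{BG,BK\}$ is the sum of the groups $\{\pc{BG},BK\}$, we obtain an
extension of \cite[Theorem~B]{Ra1}.

\begin{corollary}
Let $G$ be a finite group and $K$ a Lie group. If $K$ has finite proper
dimension at $p$ and finite $p$-rank for each prime $p$ dividing $|G|$, then
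$\alpha$ induces an isomorphism
\[
 \bigoplus_p\pc{\At(G,K)}\stackrel{\cong}{\longrightarrow}\{BG,BK\}.
\]
\end{corollary}

\begin{example}
See \cite{Lu1} for the models of classifying spaces used here.

(1) A closed subgroup of a connected Lie group acts properly on the quotient
of that group by a maximal compact subgroup, and its $p$-rank is at most
that of the maximal compact subgroup. Countable groups of finite virtual
cohomological dimension and subgroups of hyperbolic groups have
finite-dimensional models, and their finite subgroups have bounded order.
All these groups satisfy the conditions of Theorem~\ref{mthm:rank} at every
prime.

(2) Countable locally finite groups, and countable free products of finite
groups, act on trees with finite stabilizers. For them the conditions hold
exactly when the $p$-rank is finite. They hold, for instance, for the free
product of the groups $SL_n(\Z/p^k)$ over all $k$, with $n$ fixed, since the
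$p$-adic analytic group $SL_n(\Z_p)$ has finite sectional rank. They fail
for the free product of all the symmetric groups.

(3) For a prime $\ell$ and $n\ge2$, the group $SL_n(\mathbb F_\ell[t])$ acts
with finite stabilizers on an affine building. Its $p$-rank is finite
exactly when $p\ne\ell$.
\end{example}

Next we drop all assumptions on $K$.

\begin{theorem}\label{thm:general}
Let $K$ be a Lie group and let $\{Y_j\}$ be the $p$-profinite completion of
$BK$. The following are equivalent.
\begin{itemize}
\item[(a)] The map \eqref{eq:strong} is a $p$-adic equivalence for every
finite group $G$.
\item[(b)] The space $B(P,K)$ has the Segal property for every finite
$p$-group $P$.
\item[(c)] For every finite $p$-group $Q$, the maps
$BC_K(\varphi)\times BQ\to BK$ induce an isomorphism
\[
 \colim_jH^*\Map(BQ,Y_j)\stackrel{\cong}{\longrightarrow}
 \prod_{[\varphi]\in\Rep(Q,K)}H^*BC_K(\varphi).
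\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:Weyl} the fixed-point spaces of $B(P,K)$ have countable
homology. So (a) implies (b) by Lemma~\ref{lem:formal}(a), and the converse
is Proposition~\ref{prop:Sylow}.

Let $P$ act trivially on $BK$ and on the $Y_j$. The maps
\[
 B(P,K)\longrightarrow\Map(EP,B(P,K))\simeq\Map(EP,BK)
 \longrightarrow\Map(EP,Y_j)
\]
form an approximation of $B(P,K)$. On $Q$-fixed points they are the maps
$\coprod BC_K(\varphi)\to\Map(BQ,Y_j)$ of (c). So (b) and (c) are equivalent
by Theorem~\ref{thm:criterion}.
\end{proof}

Finally we return to compact groups, and read
Proposition~\ref{prop:family} as a statement about uniformity.

\begin{theorem}\label{thm:uniform}
For a class $\mathcal K$ of compact Lie groups, the following are
equivalent.
\begin{itemize}
\item[(i)] The $p$-ranks of the groups in $\mathcal K$ are bounded.
\item[(ii)] For every finite group $G$ and every $n\ge1$ there is an
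$N\ge n$ such that statements \textup{(a)} and \textup{(b)} of
Theorem~\ref{mthm:uniform} hold for all $K\in\mathcal K$.
\item[(iii)] For $G=C$ and $n=1$ there is an $N$ such that statement
\textup{(a)} of Theorem~\ref{mthm:uniform} holds for all $K\in\mathcal K$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by
Proposition~\ref{prop:necessary}(a).

Assume (i), and let $K$ run over representatives of the isomorphism classes
in $\mathcal K$. By Proposition~\ref{prop:family} we may apply
Proposition~\ref{prop:Sylow} to $X=\coprod_KB(G,K)$. Put
\[
 A=\bigoplus_KA_p(G,K),\qquad F_k=\bigvee_KF(\Sip BG^{(k)},\Sip BK).
\]
As $BG^{(k)}$ is a finite complex, that proposition and \eqref{eq:Borel}
show that the composite
\[
 A/p^n\longrightarrow\{(\pi_0F_k)/p^n\}_k\longrightarrow
 \{\pi_0(F_k/p^n)\}_k
\]
is a pro-isomorphism. The second map is injective at each level, so the
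first is a pro-isomorphism too. Hence there is an $N\ge n$ such that
$A/p^n\to(\pi_0F_N)/p^n$ is injective, and such that the image of
$(\pi_0F_N)/p^n$ in $(\pi_0F_n)/p^n$ equals the image of $A/p^n$. All these
maps are direct sums over $K$. Their summands give the two statements, with
the same $N$ for every $K$.
\end{proof}

\begin{remark}
The integer $N$ comes from Baire's theorem, and the proof gives no estimate
for it from above. Proposition~\ref{prop:necessary}(a) shows that $N\ge r$
when $G=C$.
\end{remark}

\end{document}
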